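\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title[A criterion for disappearing solutions]{A Criterion for Disappearing Solutions of Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Maxwell's equations outside an arbitrary smooth obstacle, with a smooth, time independent, strictly dissipative boundary condition. We prove that a solution can disappear in finite time only at a zero of the determinant of the reflection matrix, and for real boundary conditions only at a double zero. No analyticity is assumed. Conversely, every double zero carries disappearing solutions after a perturbation which is arbitrarily small in $C^s$, $s<2$. The exponent $2$ is sharp. Scalar boundary conditions are studied outside the ball and outside prolate spheroids.
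\end{abstract}

\noindent Key words: Maxwell equations, disappearing solutions, dissipative boundary conditions, backward uniqueness

\noindent MSC2020: Primary 35Q61, Secondary 35L50, 35B60, 35P25

\section{Introduction.}

The aim of this paper is to find out which time independent boundary conditions can absorb an electromagnetic wave completely in finite time. Let $K\subset\R^3$ be a nonempty bounded open set with smooth boundary $\Gamma$. Set $\Omega:=\R^3\setminus\overline K$ and let $\nu$ be the unit normal pointing into $\Omega$. For a solution $u=(E,B)$ of
\begin{equation}\label{max}
E_t=\curl B,\qquad B_t=-\curl E\qquad\text{in }\ ]0,\infty[\times\Omega,
\end{equation}
the arriving and the leaving parts of the boundary values are
$$
a:=E_{tan}+\nu\wedge B,\qquad b:=E_{tan}-\nu\wedge B .
$$
The smooth, maximal, strictly dissipative boundary conditions are those of the form
\begin{equation}\label{bc}
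b=M(x)\,a\quad\text{on }\Gamma,\qquad \|M(x)\|<1,
\end{equation}
where the {\it reflection matrix} $M(x)$ acts on the complexified tangent plane and is $C^\infty$ in $x$. We call such $M$ {\it admissible}. The problem defines a contraction semigroup on $L^2(\Omega)$ \cite{LP}. Since $\frac d{dt}\|u\|^2=-\frac12\int_\Gamma(|a|^2-|b|^2)$, the traces $a,b$ belong to $L^2(]0,\infty[\times\Gamma)$.

A nonzero solution is {\it disappearing} if it vanishes for large $t$. Let $T$ be the first time at which $u(T)=0$. We call $x$ a {\it final point} if $(T,x)$ belongs to the support of $u$.

The subject goes back to Majda \cite{M}, who found that incoming spherical solutions of the wave equation are absorbed by a suitable condition on a sphere. For Maxwell's equations outside the ball, Colombini, Petkov and Rauch \cite[Theorem 4.2]{CPR1} obtained a disappearing solution satisfying
\begin{equation}\label{cpr}
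(1+\gamma(t))E_{tan}=\nu\wedge B,
\end{equation}
a small time dependent perturbation of the absorbing condition $M=0$. They asked for a time independent example. Their later papers \cite{CPR2,CPR3} concern exponentially decaying solutions. In the opposite direction, Georgiev \cite[Theorem 3]{G} (see also \cite[Section 3]{P}) excluded disappearing solutions for {\it real analytic} boundary problems, under a hypothesis which in our notation is that $\det M$ has no zero.

Call $x_0$ a {\it double zero} if $\det M(x_0)=0$ and $d(\det M)(x_0)=0$. For every smooth obstacle we prove the following.

\smallskip
\noindent$\bullet$ Every final point is a zero of $\det M$, and if $M$ is real it is a double zero (Theorem \ref{thm:nec}). The first assertion removes analyticity from Georgiev's theorem for \eqref{max}, \eqref{bc}. The second shows that generic real boundary conditions have no disappearing solutions, even when $\det M$ changes sign.

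\noindent$\bullet$ For $0\le s<1$, an admissible $M$ is a $C^s$ limit of time independent conditions having disappearing solutions {\it if and only if} $\det M$ has a zero. For $1\le s<2$ and $M$ real, this holds {\it if and only if} $\det M$ has a double zero. For $s=2$ a double zero is not sufficient (Theorem \ref{thm:main}).

\smallskip
The special case $M=0$ gives the theorem of \cite{CPR1} with a matrix independent of time in place of $\gamma(t)$, for any obstacle and any prescribed final point. In Section 5 we show that on the ball a scalar coefficient $\gamma(x)$ of one sign cannot replace $\gamma(t)$ in \eqref{cpr}. On spheroids arbitrarily close to the ball it can.

The main step is Theorem \ref{thm:holm}, a version of Holmgren's theorem at the boundary for smooth data. The principle that analyticity in $t$ alone can suffice for unique continuation is due to Tataru \cite{T}, Robbiano and Zuily \cite{RZ}, and H\"ormander \cite{H2}. For the Dirichlet problem see \cite{LL}. We use it in the form of a Gaussian estimate in the Laplace variable. The passage from decay on a complex ray to backward uniqueness follows \cite{LRT,Re}. The step from a zero to a double zero adapts the Bony--Sj\"ostrand invariance of the normal set of a support under a Hamilton flow \cite[Section 8.5]{H1}. The waves in Section 4 are classical null fields \cite{B,Ro}. They include the singular fields of Georgiev discussed in \cite{CPR1}.

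Our converse allows a small perturbation, so we do not decide every individual $M$ with a double zero. In particular we leave open the case $M=0$ on a general obstacle, and scalar $M$ of variable sign on the ball. Conditions which are not strictly dissipative are not treated.

\section{Plane waves at the boundary.}

We write $v\cdot w$ for the bilinear product and $\langle v,w\rangle$ for the Hermitian one. Matrices on a tangent plane are written in a real orthonormal basis.

Let $u$ be a disappearing solution and reverse time by setting $v(t):=u(T-t)$ for $t<T$. Then $v=0$ for $t\le0$, $v$ satisfies \eqref{bc}, and
\begin{equation}\label{rev}
\partial_tv+A(\partial)v=0,\qquad A(\xi)(E,B):=(\xi\wedge B,\,-\xi\wedge E).
\end{equation}
Denote by $F$ the support of $v$ in $]-\infty,T[\times\overline\Omega$. By finite speed of propagation, $F\subset\{{\rm dist}(x,\Gamma)\le t\}$. Hence $F\cap\{t\le T/2\}$ is compact, and by the choice of $T$ it meets $\{t=0\}$. So final points exist and lie on $\Gamma$.

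For real $\xi$ the matrix $A(\xi)$ is symmetric with norm $|\xi|$, and $\langle A(\nu)v,v\rangle=\frac12(|a|^2-|b|^2)$. Therefore, if $A_0$ is Hermitian and $\lambda A_0V+A(\partial)V=f$, then
\begin{equation}\label{energy}
2\re\lambda\,(A_0V,V)+\tfrac12\|b\|^2=\tfrac12\|a\|^2+2\re(f,V).
\end{equation}

Take coordinates with $\nu=(0,0,1)$ and write $\omega=(\omega',\omega_3)$. For $z\in\C^2$ set
$$
S(z):=(z\cdot z)I-2zz^T .
$$

\begin{lemma}\label{lem:plane}
Let $\omega\in\C^3$ and $\omega\cdot\omega=1$. The kernel of $I-A(\omega)$ is the two dimensional space $\{(E,-\omega\wedge E):\omega\cdot E=0\}$. If $\omega_3\ne-1$ and $z:=\omega'/(1+\omega_3)$, then on this kernel
\begin{equation}\label{refl}
a=(1+\omega_3)(E'-E_3z),\qquad b=S(z)\,a .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is immediate. On the kernel $\nu\wedge B=\omega_3E-E_3\omega$. With $\sigma:=z\cdot z=(1-\omega_3)/(1+\omega_3)$, this gives the formula for $a$ and $b=(1+\omega_3)(\sigma E'+E_3z)$. The relation $\omega\cdot E=0$ reads $2z\cdot E'=(\sigma-1)E_3$. Hence $S(z)(E'-E_3z)=\sigma E'+E_3z$.
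\end{proof}

Put $z_\pm:=z_1\pm iz_2$. Then
\begin{equation}\label{P}
\begin{aligned}
P(z):=\det(M-S(z))&=\det M+\tr(MS(z))-(z\cdot z)^2\\
&=\det M+\alpha_+z_+^2+\alpha_-z_-^2-z_+^2z_-^2,
\end{aligned}
\end{equation}
where $-2\alpha_\pm=M_{11}-M_{22}\mp i(M_{12}+M_{21})$. Thus $4\alpha_+\alpha_-=\tr(M^TM)-2\det M$. Call a matrix {\it exceptional} if $\det M=\tr(M^TM)=0$. The only real exceptional matrix is $0$.

For a real tangent vector $\eta$ with $|\eta|<1$ define
$$
p(\eta):=P\Big(\frac{\eta}{1+\sqrt{1-|\eta|^2}}\Big).
$$
When $M=M(x)$ we write $p(x,\eta)$. This function is smooth and even in $\eta$, and $p(x,0)=\det M(x)$.

Now consider the operator $\lambda(I-A(\eta))+A(\partial)$ in $\{y_3>0\}$, with $\re\lambda>0$. For $\xi\in\R^2$ define $\rho$ and $\omega$ by
$$
\rho^2=\lambda^2-(\lambda\eta-i\xi)\cdot(\lambda\eta-i\xi),\quad\re\rho>0,\qquad
\omega(\lambda,\xi):=\Big(\eta-\frac{i\xi}\lambda,\ \frac\rho\lambda\Big).
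$$
This is possible. Indeed, if $\rho=-i\xi_3$ were purely imaginary, Lemma \ref{lem:plane} would make $\lambda(I-A(\eta))+iA(\xi,\xi_3)$ singular, although its Hermitian part is positive. The operator annihilates $e^{i\xi\cdot y'-\rho y_3}V_0$ for $V_0\in\ker(I-A(\omega))$. The corresponding value of $z$ is
$$
z(\lambda,\xi)=\frac{\lambda\eta-i\xi}{\lambda+\rho}.
$$
It is holomorphic in $\lambda$ and homogeneous of degree $0$ in $(\lambda,\xi)$.

\begin{lemma}\label{lem:simple}
Suppose that $M$ is not exceptional and $p(\eta)\ne0$. Set $q(\lambda,\xi):=P(z(\lambda,\xi))$. There is a $\zeta_0$ with $\re\zeta_0>0$ such that $q(\zeta_0,\cdot)$ and $\partial_\lambda q(\zeta_0,\cdot)$ have no common zero in $\R^2$.
\end{lemma}

\begin{proof}
First, $\{P=dP=0\}$ is finite. By \eqref{P}, $dP=0$ means
$$
z_+(\alpha_+-z_-^2)=z_-(\alpha_--z_+^2)=0 .
$$
There are at most four solutions with $z_+z_-\ne0$. At a solution with $z_+z_-=0$ one has $\alpha_\pm z_\pm=0$, so $P=\det M$. If this vanishes, then $\alpha_+\alpha_-\ne0$ and therefore $z=0$.

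On the surface $\Sigma:=\{\omega\in\C^3:\omega\cdot\omega=1,\ \omega_3\ne0,-1\}$, both $z$ and $\omega'$ are local coordinates. Let $X:=(\omega'-\eta)\cdot\partial_{\omega'}$, so that $\lambda\partial_\lambda q=-XP$. The algebraic set $\{P=XP=0\}\subset\Sigma$ consists of finitely many points and irreducible curves. On each curve, $dP\ne0$ and $X\ne0$ except at finitely many points, so $X$ spans its tangent line. The ratio $(\omega_1-\eta_1):(\omega_2-\eta_2)$ is a first integral of $X$, hence is constant on the curve.

Since $\omega'-\eta=-i\xi/\lambda$, we conclude that there are finitely many unit vectors $\xi^j\in\R^2$ such that $q=\partial_\lambda q=0$ implies $\xi\in\bigcup_j[0,\infty[\,\xi^j$. The value $\xi=0$ is excluded, because $q(\lambda,0)=p(\eta)\ne0$. Each holomorphic function $q(\cdot,\xi^j)$ tends to $p(\eta)$ as $\lambda\to+\infty$, so it has countably many zeros. Choose $\arg\zeta_0$ different from the arguments of all these zeros. By homogeneity $q(\zeta_0,s\xi^j)\ne0$ for $s>0$.
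\end{proof}

\begin{lemma}\label{lem:lower}
Suppose in addition that $\|M\|<1$. There are a disc $D=\{|\zeta-\zeta_0|<\delta\}$ with closure in $\{\re\zeta>0\}$, a neighborhood $\mathcal U$ of the given pair $(M,\eta)$, and a constant $C$ with the following property. For every $(M,\eta)\in\mathcal U$ and $\xi\in\R^2$ there is a $\zeta_*\in\C$ such that
$$
|\zeta-\zeta_*|\,|a|\le C\,\big|\big(M-S(z(\zeta,\xi))\big)a\big|,\qquad \zeta\in D,\quad a\in\C^2 .
$$
\end{lemma}

\begin{proof}
As $|\xi|\to\infty$ one has $z=-i\xi/|\xi|+O(|\xi|^{-1})$, so $S(z)$ approaches an orthogonal matrix. Then $M-S(z)$ has a uniformly bounded inverse and we take $\zeta_*=\zeta_0$.

Near each point of the remaining compact set of $\xi$, Lemma \ref{lem:simple} and Rouch\'e's theorem give $|q(\zeta,\xi)|\ge|\zeta-\zeta_*|/C$ on a small disc about $\zeta_0$, uniformly for nearby $(M,\eta)$. Here $\zeta_*$ is the simple zero of $q(\cdot,\xi)$, or $\zeta_0$ if there is none. A finite covering and Cramer's rule complete the proof.
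\end{proof}

\section{No disappearing solutions without a double zero.}

The determinant $q$ may have real zeros $\xi$ for every $\lambda$, so we cannot expect an elliptic estimate for any single $\lambda$. We average over $\lambda$ instead. Let $d\sigma$ be area measure on $D$ and, for $N\ge36/\delta^2$, set
$$
d\mu:=e^{-N|\zeta-\zeta_0|^2}d\sigma .
$$

\begin{lemma}\label{lem:gauss}
If $h:D\to\C^2$ is holomorphic and $\zeta_*\in\C$, then
$$
\int_D|h|^2d\mu\le(1+e^4)N\int_D|\zeta-\zeta_*|^2|h|^2d\mu+e^{-N\delta^2/4}\int_D|h|^2d\sigma .
$$
\end{lemma}

\begin{proof}
Let $D_k:=\{|\zeta-\zeta_*|<kN^{-1/2}\}$. Outside $D_1$ we have $N|\zeta-\zeta_*|^2\ge1$, so only $D_1\cap D$ needs attention. If $D_1$ misses $\{|\zeta-\zeta_0|<\delta/2\}$, its contribution is bounded by the last term.

Otherwise $D_2\subset D$. Write $e^{-N|\zeta-\zeta_0|^2}=|e^{\ell(\zeta)}|^2e^{-N|\zeta-\zeta_*|^2}$ with $\ell$ affine and holomorphic. On $D_2$ the last factor lies in $[e^{-4},1]$. The means of $|e^\ell h|^2$ over circles about $\zeta_*$ increase with the radius. Hence $\int_{D_1}|h|^2d\mu\le e^4\int_{D_2\setminus D_1}|h|^2d\mu$.
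\end{proof}

For $R\ge1$ and fields on $\{y_3>0\}$ put
$$
[V]^2:=R\|V\|^2_{L^2(y_3>0)}+\|V_{tan}\|^2_{L^2(y_3=0)} .
$$

\begin{lemma}\label{lem:half}
Let $(M,\eta)\in\mathcal U$. Suppose that $V(\lambda)$ and its tangential trace are entire functions with values in $L^2$, and that
$$
f:=\lambda(I-A(\eta))V+A(\partial)V\in L^2,\qquad g:=b-Ma .
$$
Then, with $\lambda=R\zeta$ and $C$ independent of $V,R,N,M,\eta$,
$$
\int_D[V]^2d\mu\le CN\int_D\big(R^{-1}\|f\|^2+\|g\|^2\big)d\mu+Ce^{-N\delta^2/4}\int_D[V]^2d\sigma .
$$
\end{lemma}

\begin{proof}
Take the Fourier transform in $y'$. For almost every $\xi$ the tangential components of $\hat V$ lie in $H^1(]0,\infty[)$, and \eqref{energy} holds for the resulting ordinary differential system. Since $\re\lambda\ge cR$, it gives
\begin{equation}\label{ode}
R\|\hat V\|^2+|\hat b|^2\le C\big(|\hat a|^2+R^{-1}\|\hat f\|^2\big).
\end{equation}
In particular a solution $e^{-\rho y_3}V_0$ of the homogeneous system is determined by its value of $a$. These solutions form a two dimensional space, so one of them has $a=\hat a$. Subtract it from $\hat V$ and apply \eqref{ode} to the difference. By \eqref{refl} we get $|\hat b-S(z)\hat a|^2\le CR^{-1}\|\hat f\|^2$, where $z=z(\zeta,\xi/R)$. Lemma \ref{lem:lower} then yields
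$$
|\zeta-\zeta_*|^2|\hat a|^2\le C\big(|\hat g|^2+R^{-1}\|\hat f\|^2\big),
$$
with $\zeta_*$ independent of $\zeta$. For almost every $\xi$ the function $\hat a$ is holomorphic in $\zeta$. Apply Lemma \ref{lem:gauss} to it, use \eqref{ode}, and integrate in $\xi$.
\end{proof}

Near a point of $\Gamma$ we use positively oriented normal coordinates $x=\Phi(y)=\beta(y')+y_3\,\nu(\beta(y'))$, where $\beta$ is a chart of $\Gamma$.

\begin{theorem}[Uniqueness at the boundary]\label{thm:holm}
Let $\psi(x)$ be real and smooth with $|\nabla\psi(x_1)|<1$. Suppose that the restriction of $t-\psi(x)$ to $F$ has a local minimum at $(t_1,x_1)$. Then $x_1\in\Gamma$. If moreover $\partial_\nu\psi=0$ on $\Gamma$ and $M(x_1)$ is not exceptional, then
$$
p(x_1,\nabla\psi(x_1))=0 .
$$
\end{theorem}

\begin{proof}
Interior points are excluded by uniqueness across spacelike surfaces for \eqref{rev}. Suppose that $x_1\in\Gamma$ and $p(x_1,\nabla\psi(x_1))\ne0$. Take $D$ and $\mathcal U$ from Lemma \ref{lem:lower} for the pair $(M(x_1),\nabla\psi(x_1))$.

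{\it Step 1. Localization.} Use normal coordinates with $\Phi(0)=x_1$. Add a constant to $\psi$ and subtract $|y|^2$. We may then assume that $\psi(x_1)=t_1$ and that $t\ge\psi+|y|^2$ on $F$ near $(t_1,x_1)$. With $J:=\Phi'(y)$ and $v=(E,B)$ define
$$
\tilde v(t,y):=(J^TE,J^TB)\big(t+\psi(\Phi(y)),\Phi(y)\big).
$$
The identity $\curl_y(J^TE)=(\det J)J^{-1}\curl_xE$ shows that
$$
A_0(y)\partial_t\tilde v+A(\partial_y)\tilde v=0,\qquad
A_0:=(\det J)\,J^{-1}\big(I-A(\nabla_x\psi)\big)J^{-T}>0 ,
$$
where $J$ acts on both fields. The boundary condition becomes $\mathcal B(y')\tilde v_{tan}=0$ with a smooth $2\times4$ matrix $\mathcal B$.

Freeze $A_0$ and $\mathcal B$ at a boundary point $y^0$ near $0$. The linear change of variables with the constant matrix $J(y^0)$ turns the frozen problem into that of Lemma \ref{lem:half}, with $(M,\eta)=(M,\nabla\psi)(\Phi(y^0))\in\mathcal U$. So that lemma applies to the frozen problems with uniform constants.

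Let $w:=\chi(t,y)\tilde v$, where $\chi\in C_0^\infty$ has small support and equals $1$ near the origin. Then $w$ satisfies the boundary condition, is supported in $\{t\ge|y|^2\}$, and has the origin in its support. Therefore $A_0\partial_tw+A(\partial)w$ is an $L^2$ function supported in $\{t\ge\tau\}$ for some $\tau>0$. The transform $W(\lambda):=\int e^{-\lambda t}w\,dt$ and its tangential trace are entire and are bounded in $L^2$ for $\re\lambda\ge0$. They satisfy
$$
\lambda A_0W+A(\partial)W=G,\qquad\mathcal BW_{tan}=0,\qquad\|G\|\le Ce^{-\tau\re\lambda}\quad(\re\lambda\ge0).
$$

{\it Step 2. Decay on a ray.} Let $\lambda=R\zeta$, $\zeta\in D$. Choose smooth functions $\chi_j(y)$, with supports of diameter at most $CR^{-1/2}$, such that $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR$. Suppose that $\chi_jW\not\equiv0$ and that the support of $\chi_j$ contains a boundary point $y^j$. Then $\chi_jW$ solves the problem frozen at $y^j$ with
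$$
\begin{aligned}
f_j&=\chi_jG+A(\nabla\chi_j)W+\lambda\big(A_0(y^j)-A_0(y)\big)\chi_jW,\\
g_j&=\big(\mathcal B(y^j)-\mathcal B(y')\big)\chi_jW_{tan}.
\end{aligned}
$$
For the other $j$ set $f_j:=\chi_jG+A(\nabla\chi_j)W$ and $g_j:=0$. For these, \eqref{energy} gives $[\chi_jW]^2\le CR^{-1}\|f_j\|^2$. The coefficients are Lipschitz, so
$$
\sum_j\big(R^{-1}\|f_j\|^2+\|g_j\|^2\big)\le CR^{-1}\big([W]^2+\|G\|^2\big).
$$
Summing the estimates of Lemma \ref{lem:half} we find
$$
\int_D[W]^2d\mu\le C\,\frac NR\int_D\big([W]^2+\|G\|^2\big)d\mu+CR\,e^{-N\delta^2/4},
$$
with $C$ independent of $N$ and $R$. Take $N=R/(2C)$ with $R$ large. The term with $[W]^2$ is absorbed, and $\int_D[W]^2d\mu\le C'e^{-cR}$ for some $c>0$. The measure $\mu$ is radial about $\zeta_0$ with mass at least $c/N$, and $\|W\|^2$ is subharmonic. Hence, with new positive constants,
\begin{equation}\label{ray}
\|W(R\zeta_0)\|\le Ce^{-cR},\qquad R\ge1 .
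\end{equation}

{\it Step 3. Conclusion.} For small $c'>0$ the function $e^{c'\lambda}W(\lambda)$, of exponential type, is bounded on the imaginary axis and on the ray through $\zeta_0$. This ray divides the right half plane into two sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of theorem the function is bounded in the half plane. By the Paley--Wiener theorem $w=0$ for $t<c'$. This is impossible, since the origin is in the support of $w$.
\end{proof}

\begin{theorem}[Necessity of a double zero]\label{thm:nec}
Let $M$ be admissible and let $x_0$ be a final point of a disappearing solution. Then $\det M(x_0)=0$. If $M(x_0)$ is real, or more generally is not a nonzero exceptional matrix, then also $d(\det M)(x_0)=0$.
\end{theorem}

\begin{proof}
The function $t$ has a minimum on $F$ at $(0,x_0)$. If $\det M(x_0)\ne0$, Theorem \ref{thm:holm} with $\psi=0$ gives $\det M(x_0)=p(x_0,0)=0$, a contradiction. This proves the first assertion.

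The second is trivial if $M(x_0)=0$, so suppose that $M(x_0)$ is not exceptional. Use normal coordinates centered at $x_0$. Take $\eps>0$ small, so that $M$ is not exceptional for $|y'|\le\eps$, and set
$$
F_0:=F\cap\{t\le T/2,\ |y'|\le\eps,\ y_3\le\eps\}.
$$
Let $H$ be either the real or the imaginary part of $p$. Choose a smooth $\chi(y')\ge0$ with small gradient which vanishes near $0$ and is positive on $|y'|=\eps$. By the method of characteristics solve, for small $|s|$,
$$
\partial_s\psi_s=H(y',\nabla_\Gamma\psi_s),\qquad\psi_0=-\chi .
$$
Since $H$ is even in $\eta$, the function $-\psi_{-s}$ solves the same equation, and it has the same initial value near $0$. Thus $\psi_{-s}(0)=-\psi_s(0)$ for small $s$.

Consider the Lipschitz function
$$
m(s):=\min_{F_0}\big(t+y_3^2-\psi_s(y')\big),\qquad m(0)=0 .
$$
For small $s$ the minimizers avoid the faces $t=T/2$, $|y'|=\eps$ and $y_3=\eps$. They are therefore local minima on $F$. Theorem \ref{thm:holm}, applied to $\psi_s-y_3^2$, shows that $\partial_s\psi_s=H=0$ at each of them. Wherever $m'(s)$ exists it equals $-\partial_s\psi_s$ at any minimizer. Hence $m\equiv0$ near $0$.

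Since $(0,x_0)\in F_0$, we obtain $\psi_s(0)\le0$ for both signs of $s$. By oddness $\psi_s(0)=0$. As $t\ge0$ on $F$, for every $\theta\in[0,1]$ the function $t+y_3^2-\theta\psi_s$ is nonnegative on $F_0$ and vanishes at $(0,x_0)$. A second application of Theorem \ref{thm:holm} gives
$$
p\big(x_0,\theta\,\nabla_\Gamma\psi_s(0)\big)=0,\qquad0\le\theta\le1 .
$$
By \eqref{P}, the restriction of $P$ to a real line through the origin is a polynomial of degree exactly four. It cannot vanish on an interval, so $\nabla_\Gamma\psi_s(0)=0$ for all small $s$. Differentiate at $s=0$, where $\partial_s\psi_s=H(y',0)$ near $y'=0$. We find that the real and imaginary parts of $\det M$ are critical at $x_0$.
\end{proof}

\section{Disappearing solutions with time independent conditions.}

Exact modulated spherical waves do not exist on a full spherical shell \cite[Section 2]{CPR1}. They do exist in cones, and that is all we need.

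\begin{lemma}\label{lem:null}
Let $r:=|x-x_*|$ and $\omega:=\nabla r$. Suppose that $h$ is harmonic in an open cone with vertex $x_*$ and depends only on $\omega$. Then for $f\in C^\infty(\R)$,
\begin{equation}\label{null}
E:=f(t+r)\nabla h,\qquad B:=-\omega\wedge E
\end{equation}
is a divergence free solution of \eqref{max} in the cone.
\end{lemma}

\begin{proof}
We have $\omega\cdot\nabla h=0$ and $\Delta h=0$. So both divergences vanish, and $\curl E=f'\,\omega\wedge\nabla h=-B_t$. Also $\curl(r\omega\wedge\nabla h)=-\nabla h$, whence $\curl(\omega\wedge\nabla h)=0$. Thus $\curl B=-f'\,\omega\wedge(\omega\wedge\nabla h)=E_t$.
\end{proof}

\begin{theorem}[Disappearing Maxwell solutions]\label{thm:exist}
Let $M$ be admissible and suppose that $\det M$ vanishes at $x_0$ to order at least $k$, where $k=1$ or $2$. Let $0\le s<k$, $\delta>0$, and let $U$ be a neighborhood of $x_0$. There is an admissible $M'$, equal to $M$ outside $U$ and with $\|M'-M\|_{C^s}<\delta$, which has an infinite dimensional space of disappearing solutions. They are smooth, divergence free and compactly supported, and $x_0$ is their only final point.

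If $M$ is real, $M'$ can be taken real, except possibly when $k=2$, $M(x_0)=0$ and $dM(x_0)\ne0$.
\end{theorem}

\begin{proof}
{\it Step 1. Reduction.} We first arrange that $M(x_0)$ has rank one, with kernel spanned by a vector $e_0$ such that $e_0\cdot e_0\ne0$. We use perturbations which are small in $C^\infty$, are supported in $U$, and preserve the hypothesis on $\det M$. Let $\chi$ be a cutoff equal to $1$ near $x_0$.

If $M(x_0)=0$, add $\eps\chi C$, where $C$ is a constant matrix of rank one in a local orthonormal frame. Its adjugate is $\adj C=e_0\ell^T$, and we may prescribe the nonzero vectors $e_0,\ell$. The new determinant vanishes at $x_0$ and has differential $\eps\,\ell\cdot dM(x_0)e_0$. If $k=1$ or $dM(x_0)=0$, any real $C$ will do. Otherwise choose $e_0\in\C^2\setminus0$ solving the quadratic equation $\det(\partial_1Me_0,\partial_2Me_0)=0$ at $x_0$. Then choose $\ell$ annihilating both columns.

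If now $e_0\cdot e_0=0$, which cannot happen for real $M$, replace $M$ by $M(I+\eps\chi C')$. For a suitable constant $C'$ the new kernel has the required property.

{\it Step 2. Choice of the wave.} Choose a smooth tangent field $e(x)$ in the range of $\adj M(x)$, of the form $e=(\adj M)v_0$, with $e(x_0)=e_0$. Take Euclidean coordinates with $x_0=0$ and $\nu(x_0)=(0,0,1)$. Parametrize $\Gamma$ by $x'$ and represent tangent vectors by their first two components. Then
$$
Me=(\det M)v_0=O(|x'|^k),\qquad e=e_0+Lx'+O(|x'|^2)
$$
for some matrix $L$.

Let $x_*:=(0,0,-d)$, with $d>0$ so small that $\overline\Omega\cap\{r\le d\}=\{x_0\}$. Let $Z:=2d\,\omega'/(1+\omega_3)$ be the stereographic coordinate, and put
$$
h:=e_0\cdot Z+\tfrac12\,QZ\cdot Z,
$$
where $Q$ is symmetric with trace zero. By conformal invariance $h$ is harmonic on the sphere minus a pole, so Lemma \ref{lem:null} applies. At each boundary point near $x_0$, Lemma \ref{lem:plane} shows that the wave \eqref{null} satisfies $b=S(z)a$ and $a=f(t+r)\,a_h$, where
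$$
z=\frac{\omega_{tan}}{1+\omega\cdot\nu},\qquad
a_h=(1+\omega\cdot\nu)\big((\nabla h)_{tan}-z\,\partial_\nu h\big).
$$
On $\Gamma$ we have $Z=x'+O(|x'|^3)$ and $\omega-\nu=O(|x'|)$. Hence $z$ and $\partial_\nu h$ are $O(|x'|)$, and $\omega\cdot\nu=1+O(|x'|^2)$. It follows that
$$
a_h=2(e_0+Qx')+O(|x'|^2).
$$
Let $e_0^\perp$ be $e_0$ rotated by a right angle. The linear map $Q\mapsto Qe_0^\perp$ has determinant $\pm\,e_0\cdot e_0\ne0$, so we can solve $Qe_0^\perp=L^Te_0^\perp$. Then $(Q-L)x'$ is parallel to $e_0$ for all $x'$. Thus $a_h$ is a scalar multiple of $e$ modulo $O(|x'|^2)$. Since $S(z)=O(|x'|^2)$, we conclude that
$$
(S(z)-M)\,a_h=O(|x'|^k).
$$

{\it Step 3. The boundary condition.} Let $\Pi(x)$ be the orthogonal projection onto $\C a_h(x)$, and set
$$
M':=M+\chi(x'/\eps)\,(S(z)-M)\,\Pi .
$$
Then $\|M'-M\|_{C^s}=O(\eps^{k-s})$, so $M'$ is admissible for small $\eps$. Near $x_0$ we have $M'a_h=S(z)a_h$. If $M$ is real, then $e$, $Q$ and $M'$ can be taken real.

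As $T_0\to0$, the set $\overline\Omega\cap\{r\le d+T_0\}$ shrinks to $x_0$. Fix $T_0$ so small that $h$ is defined on this set and $M'a_h=S(z)a_h$ on its intersection with $\Gamma$. Take any $f\in C_0^\infty(]d,d+T_0[)$ and extend \eqref{null} by zero. We obtain a smooth solution in $t\ge0$ which satisfies $b=M'a$ and vanishes for $t\ge T_0$. If $f\ne0$, its only final point is $x_0$.
\end{proof}

\begin{remark}\rm
For $M=0$ one may simply take $M'=\chi(x'/\eps)S(z)$, which is real and symmetric. On the unit ball take $x_*=\eps x_0$ and $M'=S(z)$ on the whole sphere. This condition is real analytic and tends to $0$ in $C^\infty$ as $\eps\to0$.
\end{remark}

Denote by $\mathcal D$ the set of admissible $M$, real or complex, which have a disappearing solution.

\begin{theorem}[The criterion]\label{thm:main}
Let $K$ be any smooth obstacle.
\begin{enumerate}
\item For $0\le s<1$, an admissible $M$ lies in the $C^s$ closure of $\mathcal D$ if and only if $\det M$ has a zero.
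\item For $1\le s<2$, a real admissible $M$ lies in the $C^s$ closure of $\mathcal D$ if and only if $\det M$ has a double zero.
\item There is a real admissible $M$ with a double zero which does not lie in the $C^2$ closure of $\mathcal D$.
\item The real admissible $M$ have a $C^\infty$ dense, $C^1$ open subset which is disjoint from $\mathcal D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (1) and (2) is Theorem \ref{thm:exist}. Conversely let $M_j\in\mathcal D$ tend to $M$, with final points $x_j$ converging to $x_0$. By Theorem \ref{thm:nec}, $\det M(x_0)=0$. This proves (1).

In (2), if $M(x_0)=0$ then the zero is double. Otherwise $M(x_0)$ is not exceptional, so neither is $M_j(x_j)$ for large $j$. Then $d(\det M_j)(x_j)=0$, and we pass to the limit.

For (4), the absence of double zeros is a $C^1$ open property, and it excludes disappearing solutions. By Thom's transversality theorem, a dense set of real $M$ never vanish and are transversal to the hypersurface of rank one matrices. These have no double zero.

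For (3), take a real tangent field $e$ such that $|e|^2$ attains its maximum $1$ at a single point $\bar x$, and this maximum is nondegenerate. Set $M:=\frac12(I-ee^T)$. Then $\det M=\frac14(1-|e|^2)$ has a double zero at $\bar x$, and $\tr(MS(e))=\frac12$ there.

Suppose that $M'\in\mathcal D$ is close to $M$ in $C^2$. The zeros of $\det M'$ lie in a small coordinate disc about $\bar x$. In this disc $M'$ is not exceptional and $\re\det M'$ is strictly convex. By Theorem \ref{thm:nec} a disappearing solution has exactly one final point $x_0$, and $\re\det M'\ge0$ in the disc.

Take $F_0$ as in the proof of that theorem, and a smooth $\ell(y')$ with $\nabla_\Gamma\ell(x_0)=e(x_0)$. As $\theta\to0$, the minimizers of $t+y_3^2-\theta\ell$ on $F_0$ tend to $(0,x_0)$. By Theorem \ref{thm:holm} they are boundary points $x_\theta$ with $p(x_\theta,\theta\nabla_\Gamma\ell)=0$. But \eqref{P} gives
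$$
\re p(x_\theta,\theta\nabla_\Gamma\ell)\ge\frac{\theta^2}4\re\tr\big(M'S(e)\big)(x_0)+o(\theta^2)>0
$$
for small $\theta\ne0$. This is a contradiction.
\end{proof}

\section{Scalar boundary conditions.}

The time independent analogue of \eqref{cpr} is
\begin{equation}\label{scalar}
(1+\gamma(x))E_{tan}=\nu\wedge B,\qquad\gamma\in C^\infty(\Gamma),\quad\gamma>-1 .
\end{equation}
It corresponds to $M=mI$ with $m=-\gamma/(2+\gamma)$. By Theorem \ref{thm:nec} every final point is a zero of $\gamma$. In particular, on any smooth obstacle there are no disappearing solutions if $\gamma$ never vanishes. When $\gamma$ has zeros, the answer depends on the obstacle.

We need a formula for the unit ball. Let $Y$ be a spherical harmonic of degree $l\ge1$, and set $\Psi:=\nu\wedge\nabla_\Gamma Y$ and $n_l:=l(l+1)$. As $Y$ runs through a basis, the fields $\Psi$ and $\nu\wedge\Psi$ form an orthogonal basis of the tangential $L^2$ fields.

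\begin{lemma}\label{lem:ball}
Let $\re\lambda>0$. Let $V\in L^2(|x|>1)$ have $L^2$ tangential trace and solve $\lambda V+A(\partial)V=0$. Then
$$
a=\big(4\lambda(\lambda+1)\Lambda+\mathcal E(\lambda)\big)b ,
$$
where $\Lambda$ is bounded, selfadjoint and independent of $\lambda$, and $\|\mathcal E(\lambda)\|\le1+|\lambda|/\re\lambda$.
\end{lemma}

\begin{proof}
Separate variables. A transverse electric mode has $E=r^{-1}\phi(r)\Psi$ with $\phi''=(\lambda^2+n_l/r^2)\phi$. On $r=1$ it has $a=(\phi-\phi'/\lambda)\Psi$ and $b=(\phi+\phi'/\lambda)\Psi$. The decaying solution is $\phi=e^{-\lambda r}k(1/r)$, where $k(s)$ is a polynomial of degree $l$ satisfying $(s^2k')'+2\lambda k'=n_lk$. Thus the ratio of the coefficients of $a$ and $b$ is $-1-2\lambda k(1)/k'(1)$.

Differentiate the equation for $k$ $j$ times and put $s=1$. This gives
$$
(n_l-n_j)k^{(j)}=2(\lambda+j+1)k^{(j+1)}+k^{(j+2)} .
$$
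The quotients $q_j:=(n_l-n_j)k^{(j)}(1)/k^{(j+1)}(1)$, $0\le j<l$, therefore satisfy
$$
q_{l-1}=2(\lambda+l),\qquad q_j=2(\lambda+j+1)+\frac{n_l-n_{j+1}}{q_{j+1}} .
$$
By descending induction they are well defined and $\re q_j\ge2\re\lambda$. The ratio equals
$$
-1-\frac{2\lambda q_0}{n_l}=-\frac{4\lambda(\lambda+1)}{n_l}-1-\frac{n_l-2}{n_l}\,\frac{2\lambda}{q_1},
$$
the last term being absent when $l=1$.

The transverse magnetic modes are obtained by the symmetry $(E,B)\mapsto(B,-E)$. It sends $(a,b)$ to $(-\nu\wedge a,\nu\wedge b)$, so it changes the sign of the ratio. Let $\Lambda$ act by $-1/n_l$ on $\Psi$ and by $1/n_l$ on $\nu\wedge\Psi$.
\end{proof}

\begin{theorem}[The ball and the spheroid]\label{thm:scalar}
\
\begin{enumerate}
\item Outside a ball, \eqref{scalar} has no disappearing solution if $\gamma\ge0$ everywhere or $\gamma\le0$ everywhere.
\item Outside the spheroid $x_1^2+x_2^2+x_3^2/\ell^2<1$, $\ell>1$, condition \eqref{scalar} with $\gamma:=\nu\cdot x/|x|-1$ has smooth, divergence free disappearing solutions. This $\gamma$ is real analytic and nonpositive, and it tends to $0$ in $C^\infty$ as $\ell\to1$.
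\end{enumerate}
\end{theorem}

\begin{proof}
(1) By scaling the ball has radius $1$. Suppose that there is a disappearing solution. Since $m$ vanishes at the final points, compactness gives a $\tau\in\,]0,T[$ such that $|m|\le1/8$ at the boundary points of $F\cap\{t\le\tau\}$. For $\arg\lambda=\pi/4$ and $|\lambda|\ge1$ set $V:=\int_0^\tau e^{-\lambda t}v\,dt$. Then
$$
\lambda V+A(\partial)V=f:=-e^{-\lambda\tau}v(\tau),\qquad b=ma .
$$
The condition $a=0$ is maximal dissipative for \eqref{rev}. So the same equation has a solution $V_1$ with $a_1=0$, and \eqref{energy} gives $\|b_1\|\le Ce^{-\tau\re\lambda}$. Lemma \ref{lem:ball}, applied to $V-V_1$, yields
\begin{equation}\label{ab}
a=4\lambda(\lambda+1)\Lambda b+\mathcal Eb+O\big(|\lambda|^2e^{-\tau\re\lambda}\big),\qquad\|\mathcal E\|\le3 .
\end{equation}
Take the scalar product with $b$. The numbers $(\Lambda b,b)$ and $(a,b)=\int m|a|^2$ are real. Because $m$ has one sign, $|(a,b)|\ge8\|b\|^2$. The argument of $\lambda(\lambda+1)$ lies in $[\pi/4,\pi/2]$. Multiply by $e^{-i\arg\lambda(\lambda+1)}$ and take imaginary parts to find
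$$
4\|b\|^2\le3\|b\|^2+C|\lambda|^2e^{-\tau\re\lambda}\|b\| .
$$
So $b$ decays exponentially along the ray. By \eqref{ab} and \eqref{energy}, so do $a$ and $V$. Step 3 of the proof of Theorem \ref{thm:holm} shows that $v=0$ near $t=0$, which is a contradiction.

(2) In Lemma \ref{lem:null} take $x_*=0$, and let $h$ be locally the azimuthal angle. Then
$$
E=f(t+|x|)\,\frac{(-x_2,x_1,0)}{x_1^2+x_2^2},\qquad B=-\frac x{|x|}\wedge E,
$$
and we choose $0\ne f\in C_0^\infty(]1,\ell[)$. The points of the $x_3$ axis in $\overline\Omega$ have $|x|\ge\ell$, so the field is smooth on $[0,\infty[\times\overline\Omega$. It is nonzero at $t=0$ and vanishes for $t\ge\ell-1$. Finally $E$ is tangent to $\Gamma$, so $\nu\wedge B=(\nu\cdot x/|x|)E$. This is \eqref{scalar}.
\end{proof}

\end{document}
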